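\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\title[$H$- and $G$-convergence of fractional monotone operators]{$H$-convergence and $G$-convergence of fractional monotone operators: graphs, gauges and local data}
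\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogenisation of the Dirichlet problems $-\div^sA_h(x,\nabla^su_h)\ni f$, where $\nabla^s$ is the Riesz fractional gradient. The domain is an arbitrary bounded open set, and the $A_h$ are maximal monotone graphs with $p$-growth, $1<p<\infty$, free to vary on all of $\R^n$. We show that nonlocal $H$-convergence amounts to local $H$-convergence inside the domain together with weak convergence outside. We then drop the assumption that the momenta converge. The convergence of the solutions alone is equivalent to $H$-convergence up to an explicit affine gauge, which is trivial in many cases. Finally, if $p\ne2$ and the limit is continuous and strictly monotone, then under a normalisation at the origin it suffices to use sources supported in one arbitrarily small open set and to observe the solutions on that set.
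\end{abstract}

\maketitle

\section{Introduction}

Two notions of convergence underlie the non-periodic homogenisation of the equations $-\div A_h(x,\nabla u_h)=f$. The $G$-convergence of Spagnolo \cite{Spa} requires that the solutions converge for every $f$. The $H$-convergence of Murat and Tartar \cite{MT} also requires that the momenta $A_h(x,\nabla u_h)$ converge. The two agree for symmetric matrices and, more generally, for subdifferentials \cite{Def}. They differ in general, since the equation does not see a constant skew-symmetric matrix added to the coefficients. For monotone equations with $p$-growth, Chiad\`o Piat, Dal Maso and Defranceschi \cite{CDD} developed the theory in the class of possibly multivalued maximal monotone maps, for every $1<p<\infty$.

The fractional counterpart of these equations is
\begin{equation}\label{eq:pb}
\begin{cases}
-\div^sA_h(x,\nabla^su_h)\ni f&\text{in }\Omega,\\
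u_h=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
and it involves the values of $A_h$ on the whole space. Caponi, Carbotti and Maione \cite{CCM} proved $H$-compactness for linear coefficients that are fixed outside $\Omega$. Buchinger et al.\ \cite{BBCEJW} let linear coefficients vary everywhere. For $|\partial\Omega|=0$ they characterised nonlocal $H$-convergence by local $H$-convergence in $\Omega$ and weak* convergence outside; see \cite{Dou} for periodic correctors. Both \cite{CCM} and \cite{BBCEJW} deduce the convergence of the momenta from that of the solutions when the matrices are symmetric.

Our starting point is the nonlinear result of Brusca, Caponi, Carbotti, Maione and Paronetto \cite[Theorem~4.1]{BCCMP}. It states that local and nonlocal $H$-convergence are equivalent under four assumptions: $p\ge2$; the maps are single-valued, strongly monotone and H\"older continuous; they are prescribed outside $\Omega$; and $|\partial\Omega|=0$. Removing the third assumption is posed there as an open problem. We strengthen this equivalence in three stages.

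First, Theorem~\ref{thm:H} removes all four assumptions. In the full class of \cite{CDD}, nonlocal $H$-convergence is equivalent to local $H$-convergence in $\Omega$ together with weak convergence on $\R^n\setminus\Omega$, and the class is compact.

Second, Theorem~\ref{thm:G} removes the hypothesis on the momenta, with no symmetry assumption. The solutions of \eqref{eq:pb} converge to those of the problem for $A_\infty$ if and only if every $H$-cluster point of $(A_h)_h$ has the form
\[
A_\infty(x,\xi)+b(x)+S(x)\xi,\qquad \div^sb=0\ \text{in }\Omega,\qquad S^T=-S,\quad \div S=0\ \text{in }\R^n .
\]
The field $b$ vanishes when the maps are normalised at $\xi=0$. The condition on $S$ holds on the whole space, which makes the nonlocal problem more rigid than the local one. In the class of \cite{BCCMP}, the convergence of the solutions implies that of the momenta when $n\le2$. This fails for $n\ge3$, and for local equations it already fails for $n=2$. Moreover, the equivalence of \cite{BCCMP} is false for $G$-convergence, but becomes true if the local problem is posed on a larger domain (Corollary~\ref{cor:larger}).

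Third, Theorem~\ref{thm:W} removes almost all the data. Let $p\ne2$, let the maps be normalised at $\xi=0$, and let $A_\infty$ be continuous and strictly monotone in $\xi$. Fix any nonempty open set $W\subset\Omega$. If the solutions converge in $W$ for the sources $f\in C_c^\infty(W)$, then they converge in $\Omega$ for all sources. For instance, in the class of \cite{BCCMP} with $p>2$ and $n\le2$, local $H$-convergence in the whole of $\Omega$ is equivalent to
\[
\int_W u_h\,g\,\d x\to\int_W u_\infty\,g\,\d x\qquad\text{for all }f,g\in C_c^\infty(W),
\]
where $u_h$ solves \eqref{eq:pb}. No smoothness in $x$ is needed, and nothing is assumed known about the coefficients in $W$. The case $p=2$ of this third result remains open.

As for the methods, the transfer between local and fractional gradients comes from \cite{KS,CKS}. The scheme ``one implication, compactness, uniqueness'' used for Theorem~\ref{thm:H} is that of \cite{CCM,BBCEJW,BCCMP}. Boundaries of positive measure are handled with a Marcinkiewicz integral \cite{Ste} and a pointwise estimate of Haj\l asz type \cite{Haj}. For Theorem~\ref{thm:G} we use a blow-up with quadratic test functions, an idea taken from \cite[Lemma~6.2]{BCCMP}; for smooth maps the local outcome is a classical fact on null divergences \cite{Olv}. We combine it with the antilocality theorem of M.~Riesz \cite{Rie} and the duality proof of Runge approximation of Ghosh, Salo and Uhlmann \cite{GSU}. The main new point in Theorem~\ref{thm:W} is a nonlinear Runge theorem: for $p\ne2$, rapid oscillations inside $W$ change the average momentum without changing the average gradient. That nonlinearity can help in inverse problems is known from other settings \cite{KLU}.

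Section~\ref{sec:prel} collects the fractional tools, and Section~\ref{sec:def} introduces the class of maps and the notions of convergence. The three main theorems are stated and proved in Sections~\ref{sec:H}, \ref{sec:G} and~\ref{sec:W}.

\section{Notation and preliminaries}\label{sec:prel}

Throughout, $n\ge1$, $s\in(0,1)$, $p\in(1,\infty)$, and $\Omega\subset\R^n$ is a nonempty bounded open set. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $\wto$ for weak convergence. Subsequences are not relabelled. For $\psi\in C_c^\infty(\R^n)$,
\[
\nabla^s\psi(x)\coloneqq\mu_{n,s}\int_{\R^n}\frac{(\psi(y)-\psi(x))(y-x)}{|y-x|^{n+s+1}}\,\d y ,
\]
where $\mu_{n,s}>0$ is the usual constant. For $F\in L^q(\R^n;\R^n)$, $\div^sF$ is the distribution $\psi\mapsto-\int F\cdot\nabla^s\psi$. The space $H^{s,p}(\R^n)$ is the completion of $C_c^\infty(\R^n)$ for $\|u\|_p+\|\nabla^su\|_p$, and $X\coloneqq H_0^{s,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. We use the following standard facts; see \cite{SS,CS,KS} and \cite[Section~2]{BCCMP}.

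\begin{itemize}
\item[(F1)] $X$ is separable, reflexive and compactly embedded in $L^p(\Omega)$, and $\|u\|\coloneqq\|\nabla^su\|_p$ is an equivalent norm on it. Multiplication by $\chi\in C_c^\infty(\Omega)$ is bounded from $H^{s,p}(\R^n)$ to $X$.
\item[(F2)] The identity and $L\coloneqq(-\Delta)^{\frac{1-s}2}$ are bounded from $W^{1,p}(\R^n)$ to $H^{s,p}(\R^n)$, and $\nabla^sL\phi=\nabla\phi$. Outside the support of $\phi$, $L\phi$ is a nonzero multiple of $\phi*|\cdot|^{-n-1+s}$.
\item[(F3)] For $u\in H^{s,p}(\R^n)$, the field $\nabla^su$ is an $L^p$-limit of gradients of functions in $C_c^\infty(\R^n)$. In particular it is the gradient of a $W^{1,p}_\loc$ function. (For $u\in C_c^\infty$, cut off the Riesz potential $I_{1-s}u=O(|x|^{1-s-n})$.)
\item[(F4)] For $u\in C_c^\infty(\R^n)$ we have $u(x)=C_{n,s}\int\nabla^su(y)\cdot(x-y)|x-y|^{-n-1+s}\,\d y$.
\item[(F5)] If $z\in H^{s,p}(\R^n)$ vanishes in an open set $W$, then $\nabla^sz(x)=\mu_{n,s}\int z(y)(y-x)|y-x|^{-n-s-1}\,\d y$ in $W$. On such functions, $z\mapsto\nabla^sz$ is therefore compact with values in $C(\overline{W'};\R^n)$, for every ball $W'\subset\subset W$.
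\end{itemize}

\begin{lemma}\label{lem:T}
Let $K\subset\Omega$ be compact. On the space of functions $\phi\in W^{1,p}(\R^n)$ supported in $K$ there are bounded linear operators $T$, with values in $X$, and $R$, with values in $L^p(\R^n;\R^n)$, such that
\[
\nabla^sT\phi=\nabla\phi+R\phi,\qquad \|R\phi\|_p\le C_K\|\phi\|_1 .
\]
Moreover, $R\phi_k\to0$ strongly whenever $\phi_k\wto0$ in $L^p$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and set $T\phi=\chi L\phi$ and $R\phi=-\nabla^s((1-\chi)L\phi)$. By (F2), $(1-\chi)L\phi=\int_Kk(\cdot,y)\phi(y)\,\d y$ with $|k|+|\nabla_xk|\le C(1+|x|)^{-n-1+s}$. The $W^{1,p}$ norm of this function is at most $C\|\phi\|_1$. By dominated convergence, it tends to $0$ along sequences that are weakly null in $L^p$. We conclude by (F1) and (F2).
\end{proof}

In particular, for $\sigma\in L^{p'}(\R^n;\R^n)$ and $\phi$ as above,
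\begin{equation}\label{eq:transfer}
\int\sigma\cdot\nabla\phi\,\d x=\langle-\div^s\sigma,T\phi\rangle-\int\sigma\cdot R\phi\,\d x .
\end{equation}

The next lemma is essentially known \cite{Rie,GSU}. We include the proof for the form we need.

\begin{lemma}\label{lem:UCP}
Let $W\subset\R^n$ be open and nonempty.
\begin{itemize}
\item[(i)] If $F\in L^q(\R^n;\R^n)$, $1<q<\infty$, and $\div F=\div^sF=0$ in $W$, then $\div F=0$ in $\R^n$.
\item[(ii)] If $z\in H^{s,p}(\R^n)$, and both $z$ and $\nabla^sz$ vanish in $W$, then $z=0$.
\item[(iii)] For every $\phi\in C_c^\infty(\R^n)$ there are $u_k\in C_c^\infty(W)$ with $\nabla^su_k\to\nabla\phi$ in $L^p(\R^n\setminus W)$.
\item[(iv)] For every $x\in\R^n$ we have $\{\nabla^su(x):u\in C_c^\infty(W)\}=\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that a ball $B\subset\subset W$ is centred at $0$. Let $\omega$ be an even mollifier with small support, and set $g(x)=\int F(y)\cdot\nabla^s\omega(x-y)\,\d y$. Then $g\in L^q$ and $g=0$ in $B$. By (F2),
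\begin{equation}\label{eq:g}
\int gL\phi\,\d x=-\int F\cdot\nabla(\omega*\phi)\,\d x\qquad\text{for all }\phi\in C_c^\infty(\R^n).
\end{equation}
Taking $\phi\in C_c^\infty(B)$, we get $\int g(y)|x-y|^{-\alpha}\,\d y=0$ for $x\in B$, where $\alpha=n+1-s$. So $g$ annihilates all derivatives of $|y|^{-\alpha}$.

For $\beta\ge\alpha$ we have $\Delta|y|^{-\beta}=\beta(\beta+2-n)|y|^{-\beta-2}$. If $P$ is a homogeneous harmonic polynomial of degree $j$, then $P(\nabla)|y|^{-\beta}$ is a nonzero multiple of $P(y)|y|^{-\beta-2j}$. Hence $g$ annihilates $|y|^{-\alpha}Q(y/|y|^2)$ for every polynomial $Q$. The image of the finite measure $g|y|^{-\alpha}\,\d y$ under $y\mapsto y/|y|^2$ has compact support, so it vanishes by the Weierstrass theorem. Thus $g=0$, and we let $\omega\to\delta_0$ in \eqref{eq:g}.

(ii) Apply (i) to $F=z\eta$ for each $\eta\in\R^n$. This gives $\nabla z=0$ in $\R^n$, and so $z=0$.

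(iii) Let $F\in L^{p'}$ vanish in $W$ and annihilate $\nabla^sC_c^\infty(W)$. By (i) it annihilates $\nabla\phi$. Now use the Hahn--Banach theorem.

(iv) Take a ball $B\subset W$ with $x\notin\overline B$. If $\eta\cdot\nabla^su(x)=0$ for all $u\in C_c^\infty(B)$, then $\eta\cdot(y-x)=0$ for all $y\in B$. Hence $\eta=0$.
\end{proof}

Outside $\overline\Omega$, the following compactness property is contained in \cite[Lemma~2.12]{KS}. We need it on $\partial\Omega$ as well.

\begin{lemma}\label{lem:ext}
If $u_h\wto u$ in $X$, then along a subsequence $\nabla^su_h\to\nabla^su$ a.e.\ in $E\coloneqq\R^n\setminus\Omega$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, $E$ is covered up to a null set by countably many compact sets $K\subset E$, each admitting an $r_0>0$ such that $|E\cap B_r(x)|\ge\frac12|B_r|$ for $x\in K$ and $r\le r_0$. It suffices to prove convergence in $L^1(K)$ for each such $K$. Set $\delta=\operatorname{dist}(\cdot,K)$, which is positive in $\Omega$.

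Let $v\in C_c^\infty(\Omega)$ and $g=M|\nabla^sv|$, where $M$ is the maximal operator. Given $y,z$ with $|y-z|=r$, subtract the formulas (F4) for $v(y)$ and $v(z)$. On $B_{2r}(y)$ bound the two kernels separately. At points $w\notin B_{2r}(y)$ bound their difference by $Cr|w-y|^{s-n-1}$. Summing over dyadic annuli gives
\[
|v(y)-v(z)|\le C|y-z|^s(g(y)+g(z)).
\]
Let $y\in\Omega$ with $\delta(y)\le r_0$, and let $x\in K$ be a nearest point to $y$. Averaging over $z\in E\cap B_{\delta(y)}(x)$, where $v(z)=0$, we get $|v(y)|\le C\delta(y)^s(g+Mg)(y)$. Since $v=0$ on $K$ and $\int_K|x-y|^{-n-s}\,\d x\le C\delta(y)^{-s}$, for $\eps\le r_0$ we obtain
\[
\|\nabla^sv\|_{L^1(K)}\le C\int_\Omega|v|\delta^{-s}\,\d y\le C\eps^{-s}\|v\|_1+C|\{y\in\Omega:\delta(y)<\eps\}|^{1/p'}\|\nabla^sv\|_p .
\]
By density, the bound between the first and last terms holds for all $v\in X$. Take $v=u_h-u$, let $h\to\infty$ using (F1), and then let $\eps\to0$.
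\end{proof}

\section{The \texorpdfstring{$H$}{H}-convergence problem}\label{sec:def}

We fix a constant $c>0$ and a nonnegative function $m\in L^1(\R^n)$.

\begin{definition}[\cite{CDD}]\label{def:class}
For $U\subset\R^n$ open, $\G_U$ is the class of multivalued maps $A$ from $U\times\R^n$ to $\R^n$, measurable for the product of the Lebesgue and Borel $\sigma$-algebras, such that for a.e.\ $x$ the map $A(x,\cdot)$ is maximal monotone and
\begin{equation}\label{eq:growth}
\max\{|\xi|^p,|\sigma|^{p'}\}\le m(x)+c\,\sigma\cdot\xi\qquad\text{whenever }\sigma\in A(x,\xi).
\end{equation}
We set $\G\coloneqq\G_{\R^n}$. For a field $e$, we write $\sigma\in A(e)$ if $\sigma$ is measurable and $\sigma(x)\in A(x,e(x))$ a.e.
\end{definition}

Young's inequality gives
\begin{equation}\label{eq:upper}
|\sigma|\le C\big(m(x)^{1/p'}+|\xi|^{p-1}\big)\qquad\text{whenever }\sigma\in A(x,\xi).
\end{equation}
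Hence, for a.e.\ $x$, the set $A(x,\xi)$ is nonempty, compact and convex for every $\xi$, and is a singleton for a.e.\ $\xi$ \cite{AA}. Measurability of $A$ is equivalent to measurability of its graph, and every $e\in L^p$ admits some $\sigma\in A(e)$ \cite{CDD}. By \eqref{eq:upper}, such a $\sigma$ lies in $L^{p'}$. The following standard lemma replaces continuity in $\xi$.

\begin{lemma}\label{lem:dense}
Let $D\subset\R^n$ be dense, and let $a\colon D\to\R^n$ be monotone and bounded on bounded sets. Let $\bar a(\xi)$ be the convex hull of the set of limits of $a(\eta_k)$, where $D\ni\eta_k\to\xi$. Then $\bar a$ is the only maximal monotone extension of $a$, and
\[
\sigma\in\bar a(\xi)\iff(\sigma-a(\eta))\cdot(\xi-\eta)\ge0\quad\text{for all }\eta\in D .
\]
\end{lemma}

\begin{proof}
The map $\bar a$ is monotone, has nonempty compact values and extends $a$. This gives ``$\Rightarrow$''. Suppose that the inequalities hold but $\sigma\notin\bar a(\xi)$. Choose $z$ with $\sigma\cdot z>\max\{\tau\cdot z:\tau\in\bar a(\xi)\}$, and $\eta_k=\xi+z_k/k\in D$ with $z_k\to z$. Then $a(\eta_k)\cdot z_k\ge\sigma\cdot z_k$, which is contradictory in the limit. Thus ``$\Leftarrow$'' holds, and $\bar a$ contains every monotone extension of $a$.
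\end{proof}

In particular, $A(x,\cdot)=\widehat A(x,\cdot)$ as soon as their values intersect for a dense set of $\xi$. Testing monotonicity against selections of $A(\cdot,\eta)$, $\eta\in\Q^n$, we also get, on any measurable set,
\begin{equation}\label{eq:closed}
e_k\to e\text{ in }L^p,\quad\sigma_k\in A(e_k),\quad\sigma_k\wto\sigma\text{ in }L^{p'}\quad\Longrightarrow\quad\sigma\in A(e).
\end{equation}

\subsection{Local and nonlocal convergence}
We treat both problems at once. Let $t\in\{s,1\}$, $X^s=X$, $X^1=W_0^{1,p}(\Omega)$, $\nabla^1=\nabla$ and $\div^1=\div$. Maps and momenta are defined on $\R^n$ if $t=s$, and on $\Omega$ if $t=1$. Set
\[
\A^t(u)\coloneqq\{-\div^t\sigma:\sigma\in A(\nabla^tu)\}\subset(X^t)' .
\]
This operator is monotone, bounded and coercive, and has nonempty convex values. By \eqref{eq:closed} its graph is strongly-weakly closed. It is therefore maximal monotone and surjective \cite[Chapter~32]{Zei}.

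\begin{definition}\label{def:conv}
A \emph{solution sequence} for $(A_h)_h$, with limits $(u,\sigma,f)$, consists of functions $u_h\in X^t$ and momenta $\sigma_h\in A_h(\nabla^tu_h)$, defined along some subsequence, such that
\[
u_h\wto u\text{ in }X^t,\qquad\sigma_h\wto\sigma\text{ in }L^{p'},\qquad-\div^t\sigma_h\to f\text{ strongly in }(X^t)'.
\]
We say that $A_h$ \emph{$H^t$-converges} to $A_\infty$ if every solution sequence satisfies $\sigma\in A_\infty(\nabla^tu)$. We say that $A_h$ \emph{$G^t$-converges} to $A_\infty$ if every solution sequence satisfies $f\in\A^t_\infty(u)$. For $t=1$ we speak of $H$- and $G$-convergence in $\Omega$.
\end{definition}

Both notions pass to subsequences and have the Urysohn property.

\begin{remark}\label{rem:class}
The maps in the class $\mathbb M_\Omega(p,\lambda,\Lambda,A_0)$ of \cite{BCCMP}, where $p\ge2$, are continuous in $\xi$, vanish at $\xi=0$, and equal $A_0$ outside $\Omega$. They satisfy $(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^p$ and $|A(x,\xi)|\le C(\mathbf 1_\Omega(x)+|\xi|^{p-1})$. So they belong to $\G$, with $m$ a multiple of $\mathbf 1_\Omega$. In that class the solution is unique, and the solution and its momentum depend continuously on $f$, uniformly in $A$; see the proof of \cite[Proposition~4.3]{BCCMP}. Hence $G^t$-convergence means weak convergence of the solutions for each fixed $f$, and $H^t$-convergence is the notion used in \cite{BCCMP}.
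\end{remark}

We use the following result of \cite[Theorem~4.1]{CDD}. There the convergence is called $G$-convergence, and arbitrary boundary values are allowed.

\begin{proposition}\label{prop:CDD}
Every sequence in $\G_\Omega$ has a subsequence that $H$-converges in $\Omega$ to an element of $\G_\Omega$.
\end{proposition}

\begin{lemma}\label{lem:rec}
Let $A_h$ $H^t$-converge to $A_\infty$, and let $v\in X^t$ and $f\in\A_\infty^t(v)$. Then there is a solution sequence with limits $(v,\tau,f)$, where $\tau\in A_\infty(\nabla^tv)$.
\end{lemma}

\begin{proof}
Let $Jw=|w|^{p-2}w$. The operator $\A_h^t+J(\cdot-v)$ is maximal monotone and coercive, uniformly in $h$. So there is a bounded sequence $v_h$ with $f-J(v_h-v)\in\A_h^t(v_h)$. Along a subsequence, $v_h\to\bar v$ weakly in $X^t$ and strongly in $L^p$, and the momenta converge weakly. This is a solution sequence, so $f-J(\bar v-v)\in\A^t_\infty(\bar v)$. Monotonicity gives $\|\bar v-v\|_p^p\le0$.
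\end{proof}

\subsection{Weak convergence}

\begin{definition}
We say that $A_h$ \emph{converges weakly} to $A_\infty$ on a measurable set $E$ if, for every $\xi\in\R^n$, every weak cluster point in $L^{p'}_\loc$ of a sequence $\tau_h\in A_h(\xi)$ belongs to $A_\infty(\xi)$ a.e.\ on $E$.
\end{definition}

For single-valued maps this says that $A_h(\cdot,\xi)\wto A_\infty(\cdot,\xi)$ in $L^{p'}$ on bounded subsets of $E$, for every $\xi$. The limit is unique on $E$ by Lemma~\ref{lem:dense}. A constant sequence converges weakly to itself by \eqref{eq:closed}.

\begin{lemma}\label{lem:weak}
Every sequence in $\G$ has a subsequence that converges weakly on $\R^n$ to an element of $\G$.
\end{lemma}

\begin{proof}
Choose $\tau_h^\eta\in A_h(\eta)$, and a subsequence such that $\tau_h^\eta\wto a(\cdot,\eta)$ in $L^{p'}_\loc$ for all $\eta\in\Q^n$. For a.e.\ $x$, the map $a(x,\cdot)$ is monotone on $\Q^n$ and satisfies \eqref{eq:growth}, which is a convex constraint on $\sigma$. Let $A_\infty(x,\cdot)$ be its extension given by Lemma~\ref{lem:dense}. It satisfies \eqref{eq:growth}, and its graph is defined by countably many measurable inequalities. So $A_\infty\in\G$. If $\tau_h\in A_h(\xi)$ and $\tau_h\wto\tau$ along a subsequence, then $(\tau-a(\cdot,\eta))\cdot(\xi-\eta)\ge0$ a.e.\ for all $\eta\in\Q^n$. Hence $\tau\in A_\infty(\xi)$.
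\end{proof}

\section{Equivalence between \texorpdfstring{$H$}{H}-convergence of local and nonlocal operators}\label{sec:H}

\begin{theorem}\label{thm:H}
Let $A_h\in\G$ for $h\in\N\cup\{\infty\}$. Then $A_h$ $H^s$-converges to $A_\infty$ if and only if
\begin{equation}\label{eq:mixed}
A_h\text{ $H$-converges to $A_\infty$ in $\Omega$}\quad\text{and}\quad A_h\text{ converges weakly to $A_\infty$ on }\R^n\setminus\Omega .
\end{equation}
Moreover, every sequence in $\G$ has a subsequence that $H^s$-converges to an element of $\G$.
\end{theorem}

When the maps are prescribed outside $\Omega$, the second condition in \eqref{eq:mixed} is automatic. So this theorem contains \cite[Theorem~4.1]{BCCMP}.

Call a sequence $(e_h,\sigma_h)\wto(e,\sigma)$ in $L^p\times L^{p'}$ \emph{compatible} in $\Omega$ if the $e_h$ are locally gradients, and $\int\sigma_h\cdot\nabla\phi_h\to0$ whenever $\phi_h\wto0$ in $W^{1,p}$ with supports in a fixed compact subset of $\Omega$. Two compatible sequences satisfy the div-curl lemma of Murat and Tartar:
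\begin{equation}\label{eq:divcurl}
\sigma_h\cdot e_h'\to\sigma\cdot e'\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Indeed, on a ball write $e_h'-e'=\nabla v_h$ with $v_h$ of mean zero, and take $\phi_h=\theta v_h$ with $\theta$ a test function. Local solution sequences are compatible. So are nonlocal ones, by (F3), \eqref{eq:transfer} and Lemma~\ref{lem:T}.

Suppose that $A_h$ $H$-converges to $A_\infty$ in $\Omega$, and let $B\subset\subset\Omega$ be a ball. For $\eta\in\Q^n$, apply Lemma~\ref{lem:rec} to some $v\in C_c^\infty(\Omega)$ with $\nabla v=\eta$ in $B$. Along a diagonal subsequence we obtain compatible \emph{test sequences} with
\begin{equation}\label{eq:test}
\tau_h^\eta\in A_h(e_h^\eta),\qquad(e_h^\eta,\tau_h^\eta)\wto(\eta,\tau^\eta)\text{ in }B,\qquad\tau^\eta\in A_\infty(\eta)\text{ in }B.
\end{equation}

\begin{lemma}\label{lem:int}
Let $A_h$ $H$-converge to $A_\infty$ in $\Omega$. If $(e_h,\sigma_h)\wto(e,\sigma)$ is compatible in $\Omega$ and $\sigma_h\in A_h(e_h)$, then $\sigma\in A_\infty(e)$ in $\Omega$.
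\end{lemma}

\begin{proof}
By \eqref{eq:divcurl}, the inequality $(\sigma_h-\tau_h^\eta)\cdot(e_h-e_h^\eta)\ge0$ gives $(\sigma-\tau^\eta)\cdot(e-\eta)\ge0$ a.e.\ in $B$, for all $\eta\in\Q^n$. Apply Lemma~\ref{lem:dense}.
\end{proof}

\begin{proposition}\label{prop:suff}
Condition \eqref{eq:mixed} implies that $A_h$ $H^s$-converges to $A_\infty$.
\end{proposition}

\begin{proof}
Let $(u_h,\sigma_h)$ be a nonlocal solution sequence with limits $(u,\sigma,f)$. Lemma~\ref{lem:int} gives $\sigma\in A_\infty(\nabla^su)$ in $\Omega$.

Let $E=\R^n\setminus\Omega$. By Lemma~\ref{lem:ext} we may assume that $\nabla^su_h\to\nabla^su$ a.e.\ in $E$. We may also assume that, for each $\eta\in\Q^n$, some $\tau_h^\eta\in A_h(\eta)$ converge weakly to $\tau^\eta$, which then lies in $A_\infty(\eta)$ on $E$. The inequality $(\sigma_h-\tau_h^\eta)\cdot(\nabla^su_h-\eta)\ge0$ passes to the limit on every bounded subset of $E$ where $\nabla^su_h$ converges uniformly. By Egorov's theorem it passes to the limit a.e.\ in $E$. Lemma~\ref{lem:dense} gives $\sigma\in A_\infty(\nabla^su)$ in $E$.
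\end{proof}

\begin{lemma}\label{lem:uniq}
A sequence in $\G$ has at most one $H^s$-limit in $\G$.
\end{lemma}

\begin{proof}
Let $A$ and $\widehat A$ be two limits. For $u\in C_c^\infty(\Omega)$, Lemma~\ref{lem:rec} yields some $\tau\in A(\nabla^su)\cap\widehat A(\nabla^su)$. Let $u$ range over a countable subset of $C_c^\infty(\Omega)$ that is dense for the $C^1$ norm. By Lemma~\ref{lem:UCP}(iv), the values $\nabla^su(x)$ are then dense in $\R^n$ for every $x$. Lemma~\ref{lem:dense} gives $A=\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Sufficiency is Proposition~\ref{prop:suff}. By Proposition~\ref{prop:CDD} and Lemma~\ref{lem:weak}, every subsequence has a further subsequence satisfying \eqref{eq:mixed} with some limit $\widehat A\in\G$. This subsequence $H^s$-converges to $\widehat A$, which proves compactness. If $A_h$ $H^s$-converges to $A_\infty$, then $\widehat A=A_\infty$ by Lemma~\ref{lem:uniq}. Then \eqref{eq:mixed} follows from the Urysohn property.
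\end{proof}

\section{Equivalence between \texorpdfstring{$G$}{G}-convergence and \texorpdfstring{$H$}{H}-convergence up to a gauge}\label{sec:G}

Suppose that $A,\widehat A\in\G_U$ satisfy
\begin{equation}\label{eq:affine}
\widehat A(x,\xi)=A(x,\xi)+b(x)+S(x)\xi\quad\text{for a.e.\ $x\in U$ and all $\xi$},\qquad S(x)^T=-S(x).
\end{equation}
Comparing support functions shows that $b$ and $S$ are uniquely determined and measurable. By \eqref{eq:upper}, $|b|+r|S|\le C(m^{1/p'}+r^{p-1})$ for all $r\ge0$. Therefore $b\in L^{p'}$, and
\begin{equation}\label{eq:S}
S=0\ \text{ if }p<2,\qquad|S|\le C\ \text{ if }p=2,\qquad|S|\le Cm^{\frac{p-2}p}\ \text{ if }p>2 .
\end{equation}
In all cases, multiplication by $S$ is bounded from $L^p$ to $L^{p'}$. We write $\div S=0$ if the rows of $S$, or equivalently its columns, are divergence-free. If this holds in $U$, then
\begin{equation}\label{eq:null}
\int S\nabla v\cdot\nabla\zeta\,\d x=0\qquad\text{for all }v\in W^{1,p}_\loc(U),\ \zeta\in C_c^\infty(U).
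\end{equation}
Indeed, for smooth $v$ the integrand equals $\sum_{i,j}S_{ij}\partial_j(v\partial_i\zeta)$, and the general case follows by density.

\begin{definition}
Two maps $A,\widehat A\in\G$ are \emph{gauge equivalent}, written $A\sim\widehat A$, if \eqref{eq:affine} holds in $\R^n$ with $\div^sb=0$ in $\Omega$ and $\div S=0$ in $\R^n$.
\end{definition}

\begin{theorem}\label{thm:G}
Let $A_h\in\G$ for $h\in\N\cup\{\infty\}$. Then $A_h$ $G^s$-converges to $A_\infty$ if and only if every subsequence has a further subsequence that satisfies \eqref{eq:mixed} with a limit $\widehat A\sim A_\infty$.
\end{theorem}

The proof consists in finding all pairs of maps that define the same operator. We start with a blow-up lemma. Fix a basis $M_1,\dots,M_N$ of the space of symmetric matrices consisting of invertible matrices. For $\rho>0$, fix points $y_i$ such that the ellipsoids $y_i+M_i^{-1}B_\rho(0)$ have disjoint closures. Fix also $\psi_\rho\in C_c^\infty(\R^n)$ with $\nabla\psi_\rho(y)=M_i(y-y_i)$ on the $i$-th ellipsoid. Given $x_0$ and $\rho$, we write
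\[
\phi_r(x)\coloneqq r\psi_\rho\Big(\frac{x-x_0}r\Big),\qquad[g]_r(y)\coloneqq g(x_0+ry).
\]

\begin{lemma}\label{lem:blow}
Let $A,\widehat A\in\G_U$. Almost every $x_0\in U$ has the following property. Let $\rho>0$ and $\xi_0,\gamma\in\R^n$. Suppose that, along a sequence $r\to0$, we have $\sigma_r\in A(e_r)$ and $\widehat\sigma_r\in\widehat A(\widehat e_r)$ with
\[
[e_r-\nabla\phi_r]_r\to\xi_0,\quad[\widehat e_r-\nabla\phi_r]_r\to\xi_0+\gamma\quad\text{in }L^p_\loc(\R^n),\qquad\div[\widehat\sigma_r-\sigma_r]_r\to0\quad\text{in }\mathcal D'(\R^n).
\]
Then there are $b\in\R^n$ and a skew-symmetric matrix $S$ such that
\begin{equation}\label{eq:blow}
\widehat A(x_0,\xi+\gamma)=A(x_0,\xi)+b+S\xi\qquad\text{for all }\xi\in B_\rho(\xi_0).
\end{equation}
\end{lemma}

\begin{proof}
Fix selections $a(\cdot,\eta)\in A(\eta)$ and $\widehat a(\cdot,\eta)\in\widehat A(\eta)$ for $\eta\in\Q^n$. Let $x_0$ be a point where these inclusions and the conditions of Definition~\ref{def:class} hold. We also require that it be a Lebesgue point of $m$, and an $L^{p'}$-Lebesgue point of all the selections.

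By \eqref{eq:upper} we may assume that $[\sigma_r]_r\wto\sigma$ and $[\widehat\sigma_r]_r\wto\widehat\sigma$ in $L^{p'}_\loc$. Monotonicity gives $(\sigma-a(x_0,\eta))\cdot(\xi_0+\nabla\psi_\rho-\eta)\ge0$ a.e. By Lemma~\ref{lem:dense}, $\sigma(y)\in A(x_0,\xi_0+\nabla\psi_\rho(y))$ a.e. Likewise $\widehat\sigma(y)\in\widehat A(x_0,\xi_0+\gamma+\nabla\psi_\rho(y))$ a.e. Moreover, $\div(\widehat\sigma-\sigma)=0$.

The function $d(\xi)\coloneqq\widehat A(x_0,\xi+\gamma)-A(x_0,\xi)$ is single-valued a.e.\ and locally bounded. On the $i$-th ellipsoid we have $\widehat\sigma-\sigma=d(\xi_0+M_i(y-y_i))$ a.e. Hence $\operatorname{tr}(M_i\,Dd)=0$ in $\mathcal D'(B_\rho(\xi_0))$ for every $i$, so the symmetric part of $Dd$ vanishes there. Thus $d(\xi)=b+S\xi$ a.e.\ in the ball, with $S$ skew-symmetric. The description of $\bar a$ in Lemma~\ref{lem:dense} is local, so \eqref{eq:blow} follows.
\end{proof}

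If \eqref{eq:blow} holds for every $\rho$ with the same $\xi_0$ and $\gamma$, then $b$ and $S$ do not depend on $\rho$. We also note a consequence of \eqref{eq:transfer}. If $F_r$ is bounded in $L^{p'}$, $\div^sF_r=0$ in $\Omega$, and $x_0\in\Omega$, then
\begin{equation}\label{eq:smalldiv}
\Big|\int[F_r]_r\cdot\nabla\zeta\,\d y\Big|\le Cr\|\zeta\|_1\qquad\text{for each }\zeta\in C_c^\infty(\R^n)\text{ and all small }r.
\end{equation}

\begin{proposition}\label{prop:locrig}
Let $A,\widehat A\in\G_U$ and $F_0\in L^{p'}(U;\R^n)$. Suppose that for each $\phi\in C_c^\infty(U)$ there are $\sigma\in A(\nabla\phi)$ and $\widehat\sigma\in\widehat A(\nabla\phi)$ with $\div(\widehat\sigma-\sigma-F_0)=0$ in $U$. Then \eqref{eq:affine} holds, with $\div S=0$ and $\div(b-F_0)=0$ in $U$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:blow} at Lebesgue points of $F_0$, with $e_r=\widehat e_r=\nabla\phi_r$ and all $\rho$. This gives \eqref{eq:affine}. By Fubini's theorem, for a.e.\ $\xi$ the set $A(x,\xi)$ is a singleton for a.e.\ $x$. For such $\xi$, choose $\phi$ with $\nabla\phi=\xi$ on a given ball $B\subset\subset U$. We find $\div(b+S\xi-F_0)=0$ in $B$. This identity is affine in $\xi$, so it holds for all $\xi$.
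\end{proof}

\begin{proposition}\label{prop:rig}
For $A,\widehat A\in\G$ the following are equivalent:
\begin{itemize}
\item[(a)] $\A^s=\widehat\A^s$;
\item[(b)] $\A^s(u)\cap\widehat\A^s(u)\ne\emptyset$ for every $u\in X$;
\item[(c)] $A\sim\widehat A$.
\end{itemize}
\end{proposition}

\begin{proof}
If (c) holds, then $\int S\nabla^su\cdot\nabla^sv=0$ for all $u,v\in X$, by \eqref{eq:null} and (F3). This gives (a), and (a) implies (b).

Assume (b). For each $u\in X$ there are then $\sigma\in A(\nabla^su)$ and $\widehat\sigma\in\widehat A(\nabla^su)$ such that $F_u\coloneqq\widehat\sigma-\sigma$ satisfies $\div^sF_u=0$ in $\Omega$. By \eqref{eq:upper}, $F_u$ is bounded in $L^{p'}$ when $u$ is bounded in $X$.

\textbf{Step 1: \eqref{eq:affine} holds in $\Omega$.} Let $x_0\in\Omega$ and $u_r=T\phi_r$. Since $\|R\phi_r\|_p=O(r^{n+1})$, we have $[\nabla^su_r-\nabla\phi_r]_r\to0$ in $L^p$. By \eqref{eq:smalldiv}, Lemma~\ref{lem:blow} applies with $\xi_0=\gamma=0$ and every $\rho$.

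\textbf{Step 2: choice of the selections.} By Lemma~\ref{lem:UCP}(iv) and continuity, there are a ball $W\subset\subset\Omega$ and $\varphi_1,\dots,\varphi_n\in C_c^\infty(\Omega)$ such that the vectors $\nabla^s\varphi_i(x)$ form a basis for each $x\in W$. Given $u\in X$ and $\lambda\in\R^n$, let $u_\lambda=u+\sum_i\lambda_i\varphi_i$. By Fubini's theorem, for a.e.\ $\lambda$ the set $A(x,\nabla^su_\lambda(x))$ is a singleton for a.e.\ $x\in W$. For such $\lambda$ we have $F_{u_\lambda}=b+S\nabla^su_\lambda$ in $W$. Letting $\lambda\to0$ and using \eqref{eq:closed}, we see that $F_u$ can always be chosen so that
\[
F_u=b+S\nabla^su\qquad\text{in }W .
\]

\textbf{Step 3: $\div S=0$ in $W$.} Let $\theta\in C_c^\infty(W)$ and $\eta\in\R^n\setminus\{0\}$. Set $v_k=\theta\cos(k\eta\cdot x)$ and $\zeta_k=\theta\sin(k\eta\cdot x)$. Both are weakly null in $L^p$, so $Rv_k\to0$ and $R\zeta_k\to0$. Since $S$ is skew-symmetric, $S\nabla v_k\cdot\nabla\zeta_k=k\,\theta S\nabla\theta\cdot\eta$.

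The functions $u_k=Tv_k/k$ are bounded in $X$, so $\Phi_k\coloneqq F_{u_k}-F_0$ is bounded in $L^{p'}$. By \eqref{eq:transfer} and Step 2,
\[
-\int\Phi_k\cdot R\zeta_k=\int\Phi_k\cdot\nabla\zeta_k=\int\theta S\nabla\theta\cdot\eta+\frac1k\int SRv_k\cdot\nabla\zeta_k .
\]
The first and last terms tend to $0$, because $\|\nabla\zeta_k\|_p=O(k)$. Hence $\int S\nabla(\theta^2)=0$ for all $\theta\in C_c^\infty(W)$. Polarisation gives $\int S\nabla\theta=0$.

\textbf{Step 4: propagation to $\R^n$.} By Steps 2 and 3, (F3) and \eqref{eq:null}, we have $\div(F_u-F_0)=0$ in $W$. Also $\div^s(F_u-F_0)=0$ in $W$. Lemma~\ref{lem:UCP}(i) gives
\[
\div(F_u-F_0)=0\quad\text{in }\R^n,\qquad\text{for every }u\in X .
\]
Take a ball $W'\subset\subset W$, and let $U=\R^n\setminus\overline{W'}$. Given $\phi\in C_c^\infty(U)$, Lemma~\ref{lem:UCP}(iii) provides $u_k\in C_c^\infty(W')$ with $\nabla^su_k\to\nabla\phi$ in $L^p(U)$. By \eqref{eq:upper} and \eqref{eq:closed}, the hypothesis of Proposition~\ref{prop:locrig} holds in $U$.

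So \eqref{eq:affine}, $\div S=0$ and $\div(b-F_0)=0$ hold in $U$. They also hold in $W$, where $F_0=b$. Therefore they hold in $\R^n$. Finally, (F3) gives $\div^sb=\div^sF_0=0$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
By Theorem~\ref{thm:H} and the Urysohn property, it suffices to treat a sequence that $H^s$-converges to some $\widehat A$. We must show that it $G^s$-converges to $A_\infty$ if and only if $\widehat A\sim A_\infty$.

If it $G^s$-converges to $A_\infty$, then Lemma~\ref{lem:rec} gives $\widehat\A^s(u)\subset\A^s_\infty(u)$ for all $u$. So $\widehat A\sim A_\infty$ by Proposition~\ref{prop:rig}. Conversely, if $\widehat A\sim A_\infty$, then every solution sequence satisfies $f\in\widehat\A^s(u)=\A_\infty^s(u)$.
\end{proof}

We now determine when the gauge disappears. We use the normalisation
\begin{equation}\label{eq:norm}
0\in A_h(x,0)\ \text{ for all }h\in\N,\qquad A_\infty(x,0)=\{0\},\qquad\text{for a.e.\ }x .
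\end{equation}
Since $(0,0)$ is then a solution sequence, every local or nonlocal $H$-cluster point $\widehat A$ satisfies $0\in\widehat A(x,0)$. Hence \eqref{eq:affine} with $A=A_\infty$ forces $b=0$.

\begin{corollary}\label{cor:GH}
Under \eqref{eq:norm}, $G^s$-convergence, $H^s$-convergence and \eqref{eq:mixed} are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $n=1$ or $p<2$;
\item[(b)] $n=2$ and $p>2$;
\item[(c)] $n=2$ and $A_h=A_\infty$ outside $\Omega$ for all $h$;
\item[(d)] $m=0$ and $p\ne2$;
\item[(e)] $A_h(x,\cdot)$ is cyclically monotone for a.e.\ $x$ and all $h\in\N\cup\{\infty\}$.
\end{itemize}
\end{corollary}

\begin{proof}
We must show that $S=0$ for every cluster point $\widehat A=A_\infty+S\xi$ in Theorem~\ref{thm:G}. Cases (a) and (d) follow from skew-symmetry and \eqref{eq:S}. If $n=2$, then $\div S=0$ forces $S$ to be constant. This constant is zero in case (b) by \eqref{eq:S}. It is zero in case (c) because $\widehat A=A_\infty$ outside $\Omega$.

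In case (e), use the test sequences \eqref{eq:test} for $\widehat A$ in balls $B\subset\subset\Omega$, and use $e_h^\eta=\eta$, $\tau_h^\eta\in A_h(\eta)$ outside $\Omega$. The inequalities $\sum_i\tau_h^{\eta_i}\cdot(e_h^{\eta_{i+1}}-e_h^{\eta_i})\le0$ over closed cycles pass to the limit. So $\eta\mapsto\tau^\eta(x)$ is cyclically monotone on $\Q^n$. By Rockafellar's theorem it is contained in the subdifferential of a closed convex function. This subdifferential equals $\widehat A(x,\cdot)$ by Lemma~\ref{lem:dense}. Thus $\xi\mapsto S(x)\xi$ is the gradient of a difference of convex functions. Hence $S(x)$ is symmetric, and so it is zero.
\end{proof}

\begin{remark}
The restrictions on $n$ and $p$ cannot be dropped. Let $n\ge3$, $p\ge2$ and $0\ne\theta\in C_c^\infty(\Omega)$. Set $S_{ij}=\sum_{k\le3}\epsilon_{ijk}\partial_k\theta$ for $i,j\le3$, and $S_{ij}=0$ otherwise. The maps $A=|\xi|^{p-2}\xi$ and $\widehat A=A+S\xi$ are gauge equivalent and agree outside $\Omega$. By \cite[Lemma~3.3]{BCCMP}, they belong to a common class $\mathbb M_\Omega(p,\lambda,\Lambda,A_0)$. The constant sequence $\widehat A$ $G^s$-converges to $A$, but does not $H^s$-converge to it. For $n=p=2$ with a free exterior, take instead a constant skew-symmetric $S\ne0$.
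\end{remark}

\begin{corollary}\label{cor:larger}
Assume \eqref{eq:norm}, and that $A_h=A_\infty$ outside $\Omega$ for all $h$. Let $\Omega'\supset\overline\Omega$ be bounded and open. Then $A_h$ $G^s$-converges to $A_\infty$ if and only if it $G$-converges to $A_\infty$ in $\Omega'$. If $n\ge2$ and $p\ge2$, then $\Omega'$ cannot be replaced by $\Omega$.
\end{corollary}

\begin{proof}
We may assume that $A_h$ $H^s$-converges to some $\widehat A$ and $H$-converges in $\Omega'$ to some $\widetilde A$. Then $\widehat A=A_\infty$ outside $\Omega$. Consider the test sequences \eqref{eq:test} for $\widetilde A$ in a ball $B\subset\subset\Omega'$. Lemmas~\ref{lem:int} and~\ref{lem:dense} give $\widetilde A=\widehat A$ in $B\cap\Omega$.

Next let $\zeta\in\Q^n$ and $a\in A_\infty(\zeta)$. We have $A_h=A_\infty$ outside $\Omega$, and $\tau_h^\eta\cdot e_h^\eta\ge0$ by \eqref{eq:norm}. Hence
\[
(\tau_h^\eta-a)\cdot(e_h^\eta-\zeta)\ge-\mathbf 1_\Omega\big(|\tau_h^\eta||\zeta|+|a||e_h^\eta|+|a||\zeta|\big)\qquad\text{in }B.
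\]
The right-hand side is equi-integrable, so it has a weak $L^1$ cluster point, which vanishes outside $\Omega$. By \eqref{eq:divcurl}, $(\tau^\eta-a)\cdot(\eta-\zeta)\ge0$ a.e.\ in $B\setminus\Omega$. Lemma~\ref{lem:dense} gives $\widetilde A=A_\infty$ there. Thus $\widetilde A=\widehat A$ in $\Omega'$.

By Lemma~\ref{lem:rec}, Proposition~\ref{prop:locrig} and \eqref{eq:null}, $G$-convergence in $\Omega'$ holds exactly when $\widetilde A=A_\infty+S\xi$ with $S$ skew-symmetric and $\div S=0$ in $\Omega'$. By Theorem~\ref{thm:G}, $G^s$-convergence holds exactly when $\widehat A=A_\infty+S\xi$ with $S$ skew-symmetric and $\div S=0$ in $\R^n$. These conditions agree, since $S$ vanishes outside $\Omega$.

For the last claim, let $S\ne0$ be constant and skew-symmetric. The maps $|\xi|^{p-2}\xi$ and $|\xi|^{p-2}\xi+\mathbf 1_\Omega S\xi$ define the same local operator in $\Omega$. They are not gauge equivalent, because $\div(\mathbf 1_\Omega S)=0$ would make $\mathbf 1_\Omega$ invariant under translations in some direction.
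\end{proof}

\section{Equivalence between \texorpdfstring{$G$}{G}-convergence and convergence on a small open set}\label{sec:W}

\begin{theorem}\label{thm:W}
Let $p\ne2$, and let $W\subset\Omega$ be open and nonempty. Let $A_h\in\G$, $h\in\N\cup\{\infty\}$, satisfy \eqref{eq:norm}, and let $A_\infty(x,\cdot)$ be single-valued and strictly monotone for a.e.\ $x$. Then $A_h$ $G^s$-converges to $A_\infty$ if and only if, for every $f\in C_c^\infty(W)$, there are solutions $u_h$ of \eqref{eq:pb} such that
\begin{equation}\label{eq:window}
\int_Wu_h\,g\,\d x\to\int_Wu_\infty\,g\,\d x\qquad\text{for all }g\in C_c^\infty(W),
\end{equation}
where $u_\infty$ is the unique solution of $\A_\infty^s(u_\infty)=f$.
\end{theorem}

Throughout this section the assumptions of the theorem are in force. We write $A\coloneqq A_\infty$; being single-valued and maximal monotone, $A(x,\cdot)$ is continuous. Shrinking $W$, we may assume that it is a ball with $W\subset\subset\Omega$. Fix a ball $W'\subset\subset W$, and set
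\[
E\coloneqq\R^n\setminus W',\qquad Z\coloneqq\{z\in X:z=0\text{ a.e.\ in }W\}.
\]
By the Hahn--Banach theorem, the closure of $C_c^\infty(W)$ in $X'$ is the annihilator $Z^\perp$. Call $u\in X$ \emph{admissible} if $\A^s(u)\in Z^\perp$. By the Browder--Minty theorem on $Z$, for every $v\in X$ there is exactly one admissible function $\Pi v\in v+Z$.

\begin{lemma}\label{lem:Pi}
Let $v_k\in X$. If $\nabla^sv_k$ converges in $L^p(E)$ and $\|\A^s(v_k)\|_{Z'}\to0$, then $\Pi v_k-v_k\to0$ in $X$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:normZ}
\|z\|\le C\|\nabla^sz\|_{L^p(E)}\qquad\text{for all }z\in Z .
\end{equation}
Otherwise there are $z_k\wto z$ in $Z$ with $\|z_k\|=1$ and $\nabla^sz_k\to0$ in $L^p(E)$. Lemma~\ref{lem:UCP}(ii), applied in $W\setminus\overline{W'}$, gives $z=0$. By (F5), $\nabla^sz_k\to0$ uniformly in $W'$, a contradiction.

Now let $z_k=\Pi v_k-v_k$, $e_k=\nabla^sv_k$, and
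\[
P_k=\big(A(e_k+\nabla^sz_k)-A(e_k)\big)\cdot\nabla^sz_k\ge0.
\]
Since $\Pi v_k$ is admissible, $\int P_k=-\langle\A^s(v_k),z_k\rangle=o(1)\|z_k\|$. By \eqref{eq:growth} and Young's inequality,
\begin{equation}\label{eq:dom}
|\nabla^sz_k|^p\le C(P_k+m+|e_k|^p).
\end{equation}
Integrating over $E$ and using \eqref{eq:normZ}, we see that $z_k$ is bounded. So $P_k\to0$ in $L^1$.

Any subsequence has a further subsequence along which $P_k\to0$ and $e_k$ converges a.e.\ in $E$. At almost every point of $E$, the vectors $\nabla^sz_k$ are then bounded by \eqref{eq:dom}, and they tend to $0$ by continuity and strict monotonicity. The right-hand side of \eqref{eq:dom} converges in $L^1(E)$, so $\nabla^sz_k\to0$ in $L^p(E)$. We conclude by \eqref{eq:normZ}.
\end{proof}

Together with Lemma~\ref{lem:Pi}, the next result is the nonlinear Runge theorem mentioned in the introduction.

\begin{proposition}\label{prop:osc}
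For every $u\in X$ and $\eps>0$ there are $v_k\wto u$ in $X$ such that $\nabla^sv_k\to\nabla^su$ in $L^p(E)$ and $\limsup_k\|\A^s(v_k)\|_{Z'}\le\eps$.
\end{proposition}

\begin{proof}
Let $e=\nabla^su$. Consider all weakly* measurable families $\nu=(\nu_x)_{x\in W'}$ of probability measures on $\R^n$ with barycentre $0$ and uniformly bounded supports. Set
\[
\sigma_\nu(x)\coloneqq\int A(x,e(x)+\xi)\,\d\nu_x(\xi)\ \text{ in }W',\qquad\sigma_\nu\coloneqq A(e)\ \text{ in }E,\qquad\ell_\nu(z)\coloneqq\int\sigma_\nu\cdot\nabla^sz\,\d x .
\]
The functionals $\ell_\nu$ form a convex subset of $Z'$. We claim that $0$ lies in its closure.

If not, there is $z\in Z$ with $\ell_\nu(z)\ge1$ for all $\nu$. The field $\gamma=\nabla^sz$ is bounded in $W'$ by (F5). It does not vanish identically there, by Lemma~\ref{lem:UCP}(ii). From \eqref{eq:growth} and Young's inequality we get, for $r>0$ and some $c_0>0$,
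\[
-rA(e-r\gamma)\cdot\gamma=A(e-r\gamma)\cdot\big((e-r\gamma)-e\big)\ge c_0r^p|\gamma|^p-C(m+|e|^p).
\]
Using also \eqref{eq:upper}, we find $c_1,c_2>0$ such that, for $r\ge1$,
\[
\int_{W'}A(e-r\gamma)\cdot\gamma\,\d x\le-c_1r^{p-1}+C,\qquad\int_{W'}A(e+r\gamma)\cdot\gamma\,\d x\le c_2r^{p-1}+C .
\]
Since $p\ne2$, there is $\kappa>0$ with $c_1\kappa^{p-2}>c_2$. Take $\nu_x=\frac1{1+\kappa}\delta_{-\kappa r\gamma(x)}+\frac\kappa{1+\kappa}\delta_{r\gamma(x)}$, which has barycentre $0$. Then
\[
\ell_\nu(z)\le\frac{\kappa}{1+\kappa}\,(c_2-c_1\kappa^{p-2})\,r^{p-1}+C\to-\infty\qquad\text{as }r\to\infty .
\]
This contradiction proves the claim.

Fix $\nu$ with $\|\ell_\nu\|_{Z'}\le\eps$. We use the theorem of Kinderlehrer and Pedregal \cite{KP}; see also \cite[Section~4]{Mul}. For scalar functions quasiconvexity reduces to convexity, and the theorem says that every family $\nu$ as above is the Young measure generated by $\nabla\varphi_k$ for some $\varphi_k\to0$ weakly* in $W^{1,\infty}(W')$. After a cut-off, the $\varphi_k$ vanish on $\partial W'$, and we extend them by zero.

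Let $v_k=u+T\varphi_k$. Then $v_k\wto u$, and $\nabla^sv_k=e+\nabla\varphi_k+R\varphi_k$ with $R\varphi_k\to0$ in $L^p$. So $\nabla^sv_k\to e$ in $L^p(E)$, and $A(\nabla^sv_k)\to\sigma_\nu$ strongly in $L^{p'}(E)$. The sequence $\nabla\varphi_k+R\varphi_k$ still generates $\nu$, so $A(\nabla^sv_k)\wto\sigma_\nu$ in $L^{p'}(W')$. By the compactness in (F5), $\A^s(v_k)\to\ell_\nu$ in the norm of $Z'$.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $\widehat A\in\G$ satisfy $0\in\widehat A(x,0)$ a.e. Suppose that for every admissible $u$ there is $w$ such that
\begin{equation}\label{eq:w}
w\in Z\qquad\text{and}\qquad\A^s(u)\in\widehat\A^s(u+w).
\end{equation}
Then $\widehat A\sim A$.
\end{proposition}

\begin{proof}
\textbf{Step 1: blow-up in $W$.} Let $u$ be admissible. Let $x_0\in W$ be a point as in Lemma~\ref{lem:blow} that is also an $L^p$-Lebesgue point of $\nabla^su$, and set $\xi_0=\nabla^su(x_0)$. Fix $\rho>0$. Since $T\phi_r\to0$ in $X$, Lemma~\ref{lem:Pi} gives
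\[
u_r\coloneqq\Pi(u+T\phi_r)=u+T\phi_r+z_r,\qquad z_r\to0\text{ in }Z .
\]
Let $w_r$ satisfy \eqref{eq:w} for $u_r$. We have $\A^s(u_r)\to\A^s(u)$ strongly, and $\widehat\A^s$ is coercive and maximal monotone. So along a sequence $w_r\wto w$, where $w$ satisfies \eqref{eq:w} for $u$.

By (F5), $\nabla^sz_r\to0$ and $\nabla^sw_r\to\nabla^sw$ uniformly near $x_0$, and $\nabla^sw$ is continuous there. We apply Lemma~\ref{lem:blow} with $e_r=\nabla^su_r$ and $\widehat e_r=\nabla^s(u_r+w_r)$; the condition on the divergence follows from \eqref{eq:smalldiv}. We obtain \eqref{eq:blow} with $\gamma=\nabla^sw(x_0)$. At this stage $w$ may depend on $x_0$ and $\rho$.

\textbf{Step 2: $w$ is unique.} Take $u=0$ in Step 1. By coercivity and (F5), $\gamma$ stays bounded as $\rho\to\infty$. So \eqref{eq:blow} shows that $\widehat A(x_0,\cdot)$ is single-valued and strictly monotone on all of $\R^n$, for a.e.\ $x_0\in W$.

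If $w$ and $w'$ satisfy \eqref{eq:w} for the same $u$, test the difference of the two equations with $w-w'$. This gives $\nabla^sw=\nabla^sw'$ in $W$, so $w=w'$ by Lemma~\ref{lem:UCP}(ii). Therefore \eqref{eq:blow} holds for all $\xi\in\R^n$, with $\gamma=\nabla^sw(x_0)$ and this unique $w$. For $u=0$ we have $w=0$. Since both maps vanish at $\xi=0$, we find
\begin{equation}\label{eq:inW}
\widehat A(x,\xi)=A(x,\xi)+S(x)\xi\qquad\text{for a.e.\ }x\in W\text{ and all }\xi,
\end{equation}
with $S$ skew-symmetric.

\textbf{Step 3: $w=0$.} Let $u$ be admissible. Combining \eqref{eq:blow} and \eqref{eq:inW}, for a.e.\ $x_0\in W$ we have
\[
\widehat A(x_0,\xi+\gamma)=\widehat A(x_0,\xi)+b'+S'\xi\qquad\text{for all }\xi,
\]
where $\gamma=\nabla^sw(x_0)$ and $S'$ is skew-symmetric. Taking $\xi=k\gamma$ and arguing by induction, we get $\widehat A(x_0,k\gamma)\cdot\gamma=k\,b'\cdot\gamma$ for all $k\in\N$. If $\gamma\ne0$, then by \eqref{eq:growth} and \eqref{eq:upper} the left-hand side lies between two positive multiples of $k^{p-1}$ for large $k$. This is impossible, since $p\ne2$. So $\nabla^sw=0$ in $W$, and $w=0$ by Lemma~\ref{lem:UCP}(ii). We have shown that
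\begin{equation}\label{eq:adm}
\A^s(u)\in\widehat\A^s(u)\qquad\text{for every admissible }u .
\end{equation}

\textbf{Step 4: general $u$.} Let $u\in X$, and let $(\zeta_i)_i$ be dense in $X$. By Proposition~\ref{prop:osc}, for each $j\in\N$ there is $v_j\in X$ such that
\[
\|\nabla^s(v_j-u)\|_{L^p(E)}+\|\A^s(v_j)\|_{Z'}+\sum_{i\le j}\Big|\int_{W'}S\nabla^s(v_j-u)\cdot\nabla^s\zeta_i\,\d x\Big|\le\frac1j .
\]
The sequence $(v_j)_j$ need not be bounded in $X$, but Lemma~\ref{lem:Pi} does not require this. It shows that the admissible functions $u_j=\Pi v_j$ satisfy $u_j-v_j\to0$ in $X$. By \eqref{eq:adm} and \eqref{eq:inW}, there are $\widehat\sigma_j\in\widehat A(\nabla^su_j)$ with
\[
\int_{W'}S\nabla^su_j\cdot\nabla^s\zeta_i\,\d x+\int_E\big(\widehat\sigma_j-A(\nabla^su_j)\big)\cdot\nabla^s\zeta_i\,\d x=0\qquad\text{for all }i .
\]
Since $\nabla^su_j\to\nabla^su$ in $L^p(E)$, a subsequence of $\widehat\sigma_j$ converges weakly in $L^{p'}(E)$. By \eqref{eq:closed}, its limit $\widehat\sigma$ lies in $\widehat A(\nabla^su)$ on $E$. Set $\widehat\sigma=A(\nabla^su)+S\nabla^su$ in $W'$. Letting $j\to\infty$ gives $\int(\widehat\sigma-A(\nabla^su))\cdot\nabla^s\zeta_i=0$ for all $i$. Thus $\A^s(u)\in\widehat\A^s(u)$ for every $u\in X$, and Proposition~\ref{prop:rig} gives $\widehat A\sim A$.
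\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
For fixed $f$, the solutions and their momenta are bounded. So $G^s$-convergence and the uniqueness of $u_\infty$ imply \eqref{eq:window}.

Conversely, assume \eqref{eq:window}, and let $\widehat A$ be any $H^s$-cluster point of $(A_h)_h$. By \eqref{eq:norm}, $0\in\widehat A(x,0)$ a.e. For $f\in C_c^\infty(W)$, a weak cluster point $\widehat u$ of the solutions along the corresponding subsequence satisfies $f\in\widehat\A^s(\widehat u)$ and $\widehat u-u_\infty\in Z$. This is \eqref{eq:w} for $u=u_\infty$.

The operators $\A^s$ and $\widehat\A^s$ are coercive and maximal monotone, so their graphs are weakly-strongly closed, and $\A^s$ is injective. Since $C_c^\infty(W)$ is dense in $Z^\perp$, the property \eqref{eq:w} extends to every admissible $u$. Proposition~\ref{prop:inv} gives $\widehat A\sim A_\infty$. We conclude by Theorems~\ref{thm:H} and~\ref{thm:G}.
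\end{proof}

Combining Theorem~\ref{thm:W}, Corollary~\ref{cor:GH} and Remark~\ref{rem:class}, we obtain the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:W}, and in each of the cases of Corollary~\ref{cor:GH}, condition \eqref{eq:window} is equivalent to \eqref{eq:mixed}. In particular, let $p>2$, $n\le2$, and $A_h\in\mathbb M_\Omega(p,\lambda,\Lambda,A_0)$ for $h\in\N\cup\{\infty\}$. Then $A_h$ $H$-converges to $A_\infty$ in $\Omega$ if and only if \eqref{eq:window} holds for all $f\in C_c^\infty(W)$, for one nonempty open set $W\subset\Omega$.
\end{corollary}

\begin{remark}
Theorems~\ref{thm:H} and~\ref{thm:G} hold for every $p\in(1,\infty)$. In Theorem~\ref{thm:W}, the assumption $p\ne2$ is used in Proposition~\ref{prop:osc} and in Step 3 of Proposition~\ref{prop:inv}. Both arguments break down for linear maps. We do not know whether Theorem~\ref{thm:W} holds for $p=2$.
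\end{remark}

\end{document}
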